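\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\sm}{\mathsf m}

\title[Hull perimeters for all sizes and distances]{The statistics of hull perimeters in planar triangulations and quadrangulations, for all sizes and distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a uniform planar triangulation or quadrangulation of size $n$ with two marked vertices at distance $k$, we study the length of the curve that separates these vertices at distance $d$ from the first one. Guitter computed limit laws for this hull perimeter when $n$ is sent to infinity before $k$. We find the limit of the whole process indexed by $d$, with explicit laws at any number of points, for every way in which $n$ and $k$ can grow together. For $k=O(n^{1/4})$, the limit is an excursion of a stable branching process, biased by a function of its jumps. When $k\ll n^{1/4}$, this function is the sum of their cubes. For $n^{1/4}\ll k\ll n$, the map is a tube along which the perimeter is stationary and of order $(n/k)^{2/3}$. For $k$ of order $n$, the limit is a stationary Markov chain. We deduce the exact range of validity of the previously known laws.
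\end{abstract}

\maketitle

\section{Introduction}

Take a planar map with two marked vertices $v_0$ and $v_1$ at distance $k$. For $d<k$, the ball of radius $d$ around $v_0$ usually has many boundary components, one of which separates $v_0$ from $v_1$. Its length $\cL(d)$ is the \emph{hull perimeter} at distance $d$. In a uniform map of size $n$, the law of $\cL(d)$ depends on three numbers: $n$, $k$ and $d$.

For triangulations and quadrangulations, Guitter \cite{G16} obtained three limit laws for $L(d)=\cL(d)/d^2$:
\begin{itemize}
\item[(I)] the Gamma law with Laplace transform $(1+c\tau)^{-3/2}$, when $n$, then $k$, then $d$ tend to infinity;
\item[(II)] an explicit density $\mathcal P(L;u)$, when first $n\to\infty$ and then $k\to\infty$ with $d/k\to u\in(0,1)$;
\item[(III)] the joint law of $L(d)$ and $L(vd)$ for fixed $v>1$, in the order of limits of (I).
\end{itemize}
He proposed to extend these results to $k$ of order $n^{1/4}$, and to interpret them in terms of a branching process. Law (I) goes back to Krikun \cite{K03,K05}. Curien and Le Gall \cite{CLGa,CLGb} obtained the whole process of perimeters and volumes for hulls defined with respect to infinity. Later work treated hull volumes \cite{M,G16R}, Eulerian triangulations \cite{G16E}, and distances measured from infinity \cite{CM}. These results on hulls all concern infinite maps. In the continuum, Miller and Sheffield \cite{MS} showed that the perimeter process of the Brownian sphere with \emph{free} volume is an excursion of a $3/2$-stable continuous-state branching process (CSBP).

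Here we fix both $n$ and $k$, assume no relation between them, and prove limit theorems for the whole perimeter process. They cover every regime in which $d$ and $k-d$ tend to infinity. They show that (I) and (II) hold exactly when
\[
d\ll\min\big(k,(n/k)^{1/3}\big)\qquad\text{and}\qquad k\ll n^{1/4},
\]
respectively, and they give the new laws that take over outside these ranges.

Our combinatorial input is Guitter's slice recursion \cite{G15a,G15b,G16}, read as a branching process in the manner of Krikun. Several tools are also borrowed. The description of a volume as a sum over the jumps of the perimeter is due to Curien and Le Gall. Subcritical versions of Krikun's process were used by M\'enard \cite{M} and Budzinski \cite{B}. The spine decomposition of a tree of given height is that of Geiger and Kersting \cite{GK}. The main work is to condition on the exact height and the exact volume at the same time, uniformly in both.

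Section~\ref{sec:summary} states the results. Section~\ref{sec:recursion} solves the problem for maps with Boltzmann weights. Section~\ref{sec:large} passes to fixed $n$, and Section~\ref{sec:conclusion} concludes. An estimate on the pieces of the decomposition is proved in Appendix~\ref{app}.

\section{Summary of the results}\label{sec:summary}

\subsection{The ensembles and the limiting processes}
A \emph{$k$-pointed-rooted} map has a marked vertex $v_0$, and a marked edge directed from a vertex $v_1$ at distance $k$ from $v_0$ to a vertex at distance $k-1$. Its \emph{size} is its number of vertices minus $2$. Thus a quadrangulation of size $n$ has $n$ faces and a triangulation has $2n$. For $n\ge k-1$, let $P_{n,k}$ be the uniform law on such maps of size $n$. We set
\[
(b,c,\kappa)=(2,\tfrac13,\tfrac94)\ \text{ for quadrangulations},\qquad
(b,c,\kappa)=(1,\tfrac12,6)\ \text{ for triangulations},
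\]
and
\[
\xi=\Big(\frac{2n}{\kappa k}\Big)^{1/3}.
\]
For $b\le d<k$, we use the hull perimeter $\cL(d)$ defined in \cite[Section 2.1]{G16}. What we need about it is recalled in Section~\ref{sec:trees}. We put $\cL(d)=0$ for other integers and $\cL(t)=\cL(\lfloor t\rfloor)$ for real $t$. The sign $\Rightarrow$ denotes convergence in law, which for processes refers to the Skorokhod $J_1$ topology on $D(\mathbb R)$.

The Boltzmann law $P^z_k$ gives each $k$-pointed-rooted map a probability proportional to $z^{\rm size}$. We parametrize $z\in(0,z_c]$ by $a\ge0$, with $x=e^{-2a}$ and $\beta=2\cosh a$. The following table gives $z$, the function $\sm=z\,x'(z)/x(z)$, and two series $R$ and $T$ needed later.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|cccc}
&z&\sm&R&T\\ \hline
\text{quadr.}&\dfrac{\beta^2-1}{(\beta^2+2)^2}&\dfrac{(\beta^2-1)(\beta^2+2)}{\beta(\beta^2-4)^{3/2}}&\dfrac{\beta^2+2}{\beta^2-1}&\dfrac{\beta^2+2}{(\beta^2-1)^2}\\
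\text{triang.}&\dfrac{\beta}{(\beta^2+8)^{3/2}}&\dfrac{\beta(\beta^2+8)}{(\beta^2-4)^{3/2}}&\dfrac{\sqrt{\beta^2+8}}{\beta}&\dfrac{\beta^2+8}{\beta^2}
\end{array}
\end{equation}
The critical value $z_c$ corresponds to $a=0$. The function $\sm$ increases from $1$ to $\infty$ on $(0,z_c)$, and as $a\to0$,
\begin{equation}\label{eq:crit}
1-z/z_c=a^4/\kappa+O(a^6),\qquad \sm\sim\kappa/(2a^3).
\end{equation}

All continuous limits will be expressed through one family of processes. Fix $\alpha\ge0$ and an interval $I=(t_-,t_+)$, possibly unbounded, with $(\alpha,I)\ne(0,\mathbb R)$. Put $\Gamma(t)=\alpha\coth(\alpha t)$, which means $1/t$ if $\alpha=0$ and $\alpha$ if $t=\infty$. Given $t_-<t_1<\dots<t_m<t_{m+1}=t_+$ and $\tau_1,\dots,\tau_m\ge0$, let $\gamma_i=\Gamma(t_{i+1}-t_i)$ and $\bar r_i=\Gamma(t_i-t_-)$. Define
\[
r_1=\bar r_1,\qquad r_i^+=\sqrt{r_i^2+\tau_i},\qquad r_{i+1}=\frac{r_i^+\gamma_i+\alpha^2}{r_i^++\gamma_i},
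\]
\begin{equation}\label{eq:Lambda}
\Lambda_{\alpha,I}(t;\tau)=\prod_{i=1}^m\frac{D(r_i^+,\gamma_i)}{D(\bar r_i,\gamma_i)},\qquad
D(r,\gamma)=\frac{1+\alpha^2/(r\gamma)}{(r+\gamma)^3},
\end{equation}
where $\alpha^2/(r\gamma)$ is read as $0$ if $\alpha=0$. Proposition~\ref{prop:boltz} shows that there is a c\`adl\`ag process $Y_{\alpha,I}$, vanishing outside $I$, such that
\[
E\,e^{-\sum_i\tau_iY_{\alpha,I}(t_i)}=\Lambda_{\alpha,I}(t;\tau).
\]
Read backwards in time, it is a CSBP with mechanism $\psi(\lambda)=2\lambda\sqrt{\lambda+\alpha^2}$, conditioned to live exactly on $I$.

\subsection{Main results on the statistics of hull perimeters}

\subsubsection{The perimeter process when $k=O(n^{1/4})$}
Let $Y=Y_{0,(0,1)}$, and let $\Delta_1\ge\Delta_2\ge\cdots$ be the absolute values of its jumps. Independently of $Y$, take i.i.d.\ variables $\eta_i$ with density
\[
h(t)=\frac{2}{27\sqrt\pi}\,t^{-5/2}e^{-1/(9t)},\qquad\text{so that}\quad Ee^{-\lambda\eta_i}=\big(1+\tfrac23\sqrt\lambda\big)e^{-\frac23\sqrt\lambda}.
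\]
Let $f_Y$ be the continuous density of $\cV=\sum_i\Delta_i^2\eta_i$ given $Y$.

\begin{thm}\label{thm:1}
Let $k\to\infty$ and $n/(\kappa k^4)\to A\in(0,\infty]$. Under $P_{n,k}$,
\[
\Big(\frac{\cL(uk)}{ck^2}\Big)_{u}\Rightarrow Y^{(A)},
\]
and all joint moments converge. The law of $Y^{(A)}$ has a density with respect to that of $Y$. This density is $f_Y(A)/Ef_Y(A)$ if $A<\infty$, and $\frac{14}3\sum_i\Delta_i^3$ if $A=\infty$.

Explicitly, let $\Xi_\tau(\alpha)=\dfrac{\alpha^3\cosh\alpha}{\sinh^3\alpha}\,\Lambda_{\alpha,(0,1)}(u;\tau)$, and let $\rho_\tau$ be the continuous function with $\int_0^\infty e^{-\alpha^4A}\rho_\tau(A)\,dA=\Xi_\tau(\alpha)$. Then
\begin{equation}\label{eq:explicit}
E\,e^{-\sum_i\tau_iY^{(A)}(u_i)}=
\begin{cases}\rho_\tau(A)/\rho_0(A)&\text{if }A<\infty,\\[2pt]
\frac{189}{4}\,[\alpha^6]\,\Xi_\tau(\alpha)&\text{if }A=\infty.\end{cases}
\end{equation}
\end{thm}

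By a diagonal argument, $cY^{(\infty)}(u)/u^2$ has the density $\mathcal P(L;u)$ of (II). So Theorem~\ref{thm:1} gives the branching interpretation of that law, and its extension to any number of distances. For $m=1$, formulas related to $\Xi_\tau$ appear in \cite{G16R,CM}.

As a check, take $m=1$ and put $\mathsf g(t)=\cosh\alpha t/\sinh^3\alpha t$. One finds $-\partial_\tau\Xi_\tau|_{\tau=0}=\frac12\partial_\epsilon[\mathsf g(1+\epsilon)/\mathsf g(u+\epsilon)]_{\epsilon=0}$. The coefficient of $\alpha^6$ gives $EY^{(\infty)}(u)=\frac32u^2(1+u-3u^6+u^7)$, which is the average profile of \cite{G16}.

\subsubsection{The perimeter process when $k\gg n^{1/4}$}
In this regime the relevant length is $\xi$, which is much smaller than $k$.

\begin{thm}\label{thm:2}
Let $k\to\infty$ and $n/k^4\to0$. Define $z$ by $(k-1)\,\sm(z)=\max(n,k)$.
\begin{itemize}
\item[(a)] For any interval $J$ of $o(k)$ consecutive distances, the laws of $(\cL(d))_{d\in J}$ under $P_{n,k}$ and $P^z_k$ are at total variation distance $o(1)$.
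\item[(b)] Suppose that $n/k\to\infty$, $-d/\xi\to t_-$ and $(k-d)/\xi\to t_+$, where $0\le d\le k$. Then, under $P_{n,k}$,
\[
\Big(\frac{\cL(d+t\xi)}{c\,\xi^2}\Big)_t\Rightarrow Y_{1,(t_-,t_+)}.
\]
\item[(c)] Suppose that $n/k\to\sm(z_0)$ for some $z_0\in(0,z_c)$, and that $d,k-d\to\infty$. Under $P_{n,k}$, the finite-dimensional marginals of $(\cL(d-j)/b)_{j\in\mathbb Z}$ converge to those of a stationary Markov chain. Its transition probability from $i$ to $i'$ is $\frac{i'}{ix}[s^{i'}]\phi(s)^i$, where $x=x(z_0)$ and $\phi$ is given by \eqref{eq:w}. Its marginal has generating function $s\,\Omega(s)$, where, for $0\le y\le1$,
\[
s=\frac{(1-y)(1-yx^{2b+1})}{(1-yx^b)(1-yx^{b+1})},\qquad
\Omega(s)=\frac{(1-yx^b)^2(1-yx^{b+1})^2}{1-y^2x^{2b+1}}.
\]
If $n/k\to1$, then $P_{n,k}(\cL(d)=b)\to1$ whenever $b\le d<k$.
\end{itemize}
\end{thm}

Away from the two marked vertices, the limit in (b) is the stationary process $Y_{1,\mathbb R}$. Its marginal has Laplace transform $4(1+\tau)^{-1/2}(1+\sqrt{1+\tau})^{-2}$. It therefore has mean $1$ and density
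\[
8\sqrt{L/\pi}\;e^{-L}-8L\,\operatorname{erfc}\big(\sqrt L\big).
\]

\subsubsection{Short distances and the range of the known laws}

\begin{thm}\label{thm:3}
Let $\ell\to\infty$ with $\ell=o(\min(k,\xi))$. Under $P_{n,k}$,
\[
\Big(\frac{\cL(t\ell)}{c\ell^2}\Big)_t\Rightarrow Y_{0,(0,\infty)},\qquad
\Big(\frac{\cL(k+t\ell)}{c\ell^2}\Big)_t\Rightarrow Y_{0,(-\infty,0)}.
\]
\end{thm}

For the first limit, which is the process of \cite{CLGa}, formula \eqref{eq:Lambda} with $m=1,2$ gives (I) and (III). For the second, it gives the transform $(1+\sqrt\tau)^{-3}$ at $t=-1$. This is the law found in \cite{G16} as $u\to1$; see also \cite{CM}.

\begin{cor}\label{cor}
Let $d\to\infty$, with arbitrary $k>d$ and $n\ge k-1$. Under $P_{n,k}$, the variable $L(d)$ converges to the law {\rm(I)} if and only if $d=o(\min(k,\xi))$. In that case {\rm(III)} holds too. If $d/k\to u\in(0,1)$, then $L(d)$ converges to the law {\rm(II)} if and only if $k^4=o(n)$.
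\end{cor}

\section{The slice recursion as a branching process}\label{sec:recursion}

From now on $C$ is a positive constant that may change from line to line, and $f\asymp g$ means $f/C\le g\le Cf$. We write
\[
[t]=\frac{\sinh ta}{\sinh a},\qquad B=[b][b+1],\qquad B_0=b(b+1).
\]
When $a=0$, $[t]=t$.

\subsection{Trees of blocks}\label{sec:trees}
We use two facts from \cite[Section 3]{G16}, which rests on \cite{G15a,G15b}.

\smallskip\noindent\emph{The decomposition.} Cutting along all hull boundaries and along leftmost geodesics maps $k$-pointed-rooted maps bijectively to plane trees whose vertices carry pieces of maps, which we call \emph{blocks}. Place the root at level $k$, and each child one level below its parent. Then the lowest level of the tree is exactly $b$, and
\[
\cL(d)=bX_d\qquad(b\le d<k),
\]
where $X_d$ is the number of vertices at level $d$. The blocks allowed at a vertex $v$ depend only on its number $p_v$ of children and on whether it is the root. Each face of the map lies in exactly one block.

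A block with $f$ faces and $p$ children is given the size $f$ in a quadrangulation. In a triangulation it is given the size $(f+p-1)/2$, or $(f+p)/2$ at the root. The sizes add up to the size $V$ of the map. Let $\cK_p(z)$ and $\cN_p(z)$ count ordinary blocks and root blocks by size. Put $\cK(T)=\sum_p\cK_pT^p$, and define $\cN$ likewise. In the notation of \cite{G16}, we have $z=g$ and $\cK=\cN=\cK^{(q)}$ for quadrangulations. For triangulations, $z=g^2$, $\cK(T)=\cK^{(t)}(gT)/g$ and $\cN(T)=\cN^{(t)}(gT)$.

\smallskip\noindent\emph{The solution of the recursion.} With $R,T$ as in \eqref{eq:table}, put $\phi(s)=\cK(Ts)/T$. Put $\chi=\phi$ for quadrangulations and $\chi(s)=\cN(Ts)/R$ for triangulations. The one-parameter solution of \cite{G16} says that, for real $t\ge b-1$,
\begin{equation}\label{eq:flow}
\phi(q(t))=q(t+1),\qquad\text{where}\quad q(t)=1-\frac{B}{[t+1][t+2]}.
\end{equation}
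For triangulations it also gives $\chi(q(t))=1-[t+2]^{-2}$.

\smallskip
In terms of $w=[t+1]/[t+2]$, these identities become
\begin{equation}\label{eq:w}
s=1+B\Big(\beta-w-\frac1w\Big),\qquad \phi(s)=1+B\Big(w-\frac1{\beta-w}\Big),
\end{equation}
and $\chi(s)=w(\beta-w)$ for triangulations. The value $s=1$ corresponds to $w=e^{-a}$. So $\phi$ and $\chi$ are probability generating functions, with $\phi'(1)=x$ and $\chi'(1)\le1$. In particular $x=\cK'(T)$ is a power series in $z$ with non-negative coefficients. By \eqref{eq:table}, it starts with $z+7z^2$ for quadrangulations and $z+14z^2$ for triangulations.

Consider the Galton--Watson tree with offspring generating function $\chi$ at the root and $\phi(s)=\sum_p\mu_ps^p$ elsewhere. Given the tree, draw independent blocks with weights $z^{\rm size}$. We call this the \emph{free} law. Then $P^z_k$ is the free law conditioned on the lowest level being $b$, and
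\[
P_{n,k}=P^z_k(\,\cdot\mid V=n)\qquad\text{for every }z.
\]

Under the free law, $q_d=q(d)$ is the probability that a non-root vertex at level $d$ has no descendant below level $b$. Let $\chi_j=\chi\circ\phi^{\circ(j-1)}$, and put
\[
\pi_d=q_d-q_{d-1}=\frac{2B\cosh((d+1)a)}{[d][d+1][d+2]},\qquad
\pi_k^*=\chi_j(q_{k-j})-\chi_j(q_{k-j-1}).
\]
Here $\pi_k^*$ does not depend on $j$ and is the probability of the conditioning event. It equals $\pi_k$ for quadrangulations and $[2k+1]/([k][k+1])^2$ for triangulations. The generating function $G_k(z)$ of $k$-pointed-rooted maps is $T\pi_k^*$ or $R\pi_k^*$, respectively. For $a\le1$,
\begin{equation}\label{eq:orders}
1-q_d\asymp(a+1/d)^2x^d,\qquad \pi_d\asymp\pi_d^*\asymp(a+1/d)^3x^d.
\end{equation}
Moreover, for complex $x$ with $|x|^d\le\frac12$, each of $T\pi_d$ and $G_d$ has the form
\begin{equation}\label{eq:geom}
x^{d-1}(1-x)^3\,U(x)\,\big(1+O(|x|^d)\big),
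\end{equation}
with a function $U$ that does not depend on $d$ and is analytic and positive on $[0,1]$.

Finally, the probability that $i$ vertices at level $d$ generate a forest with lowest level $b$ is $H_d(i)=q_d^i-q_{d-1}^i$. It satisfies
\begin{equation}\label{eq:H}
i\,\pi_d\,q_{d-1}^{i-1}\le H_d(i)\le i\,\pi_d\,q_d^{i-1}.
\end{equation}

\subsection{The spine}\label{sec:spine}
The \emph{spine} is the path from the root to the leftmost vertex at level $b$. The \emph{bush} $\cB_d$ consists of the spine vertex at level $d$, the position of its child on the spine, and the subtrees of its other children, together with their blocks. Subtrees to the left of the spine must stay above level $b$, and those to the right must not go below it. There is no other constraint. Hence the bushes $\cB_b,\dots,\cB_k$ are independent under $P^z_k$. The generating function of $(\cB_b,\dots,\cB_d)$ by size is $T\pi_d$ for $d<k$, and $G_k$ for $d=k$.

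For $b<d<k$, the spine vertex at level $d$ has $p$ children with probability $\mu_pH_{d-1}(p)/\pi_d$. The same formula holds at the root, with $\mu_p$ replaced by $[s^p]\chi$ and $\pi_d$ by $\pi_k^*$. Given the levels above it, any other vertex at level $d$ has $p$ children with probability $\mu_pq^p/\phi(q)$. Here $q=q_{d-2}$ to the left of the spine and $q=q_{d-1}$ to the right.

\subsection{Hull perimeters in the Boltzmann ensemble}

\begin{lem}\label{lem:multi}
Fix $m$, and let $0=d_0<d_1<\dots<d_m<d_{m+1}=k$. If $a$, all the $\tau_i$ and all the $1/(d_{i+1}-d_i)$ tend to $0$, then
\[
E^z_k\,e^{-\sum_i\tau_i\cL(d_i)/c}=(1+o(1))\,\Lambda_{a,(0,k)}(d;\tau).
\]
\end{lem}

\begin{proof}
Let $s_i$ denote multiplication by $e^{-B_0\tau_i}$. Put
\[
F=\chi_{k-d_m}\circ s_m\circ\phi^{\circ(d_m-d_{m-1})}\circ\cdots\circ s_2\circ\phi^{\circ(d_2-d_1)}\circ s_1,
\]
and let $F_0$ be the same function with all $\tau_i=0$. The expectation is the ratio of the increments of $F$ and $F_0$ over $[q_{d_1-1},q_{d_1}]$. By Cauchy's mean value theorem, it equals $F'(\hat q)/F_0'(\hat q)$ for some $\hat q$ in that interval.

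Take $\Gamma$ with $\alpha=a$. For $s=q(t)$, use the coordinates $r=\Gamma(t+\frac32)$ and $\upsilon=r^2-a^2$. Then
\begin{equation}\label{eq:conj}
1-s=\frac{B\,\upsilon\sinh^2a}{a^2-\upsilon\sinh^2(a/2)},
\end{equation}
whose derivative in $\upsilon$ tends to $B_0$ as $a,\upsilon\to0$. By \eqref{eq:flow}, $\phi^{\circ j}$ acts as
\[
r\mapsto\frac{r\gamma+a^2}{r+\gamma},\qquad\gamma=\Gamma(j).
\]
In the coordinate $\upsilon$, this map is a contraction towards $0$ with derivative $\gamma(\gamma^2-a^2)D(r,\gamma)$. The map $s_i$ sends $\upsilon$ to $\upsilon+(1+o(1))\tau_i$, with derivative $1+o(1)$. The starting point $\hat q$ has $r=\Gamma(d_1+O(1))$, so $\upsilon=o(1)$ throughout.

It remains to consider the last map $\chi$. Since $\beta-2=O(a(1-w))$, \eqref{eq:w} shows that $\chi'(s)$ tends to a positive constant as $a\to0$ and $s\to1$. The chain rule now gives \eqref{eq:Lambda}, up to relative errors $o(1)$ in the arguments of the functions $\Gamma$, $r_i^+$, $r_{i+1}$ and $D$. In logarithmic coordinates these functions are Lipschitz, uniformly in $a$. This proves the lemma.
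\end{proof}

\begin{prop}\label{prop:boltz}
Suppose that $\ell\to\infty$, $a\ell\to\alpha<\infty$, $-d_0/\ell\to t_-$ and $(k-d_0)/\ell\to t_+$. Assume that $I=(t_-,t_+)$ is not empty and $(\alpha,I)\neq(0,\mathbb R)$. Then, under $P^z_k$,
\[
\big(\cL(d_0+t\ell)/(c\ell^2)\big)_t\Rightarrow Y_{\alpha,I}.
\]
\end{prop}

\begin{proof}
Formula \eqref{eq:Lambda} is invariant under translations and under $(\alpha,t,\tau)\mapsto(\alpha\ell,t/\ell,\tau\ell^2)$. It is also continuous in its parameters. For $\alpha\to0$, this follows from $\alpha^2/(r\gamma)\le\alpha/\max(r,\gamma)$. So Lemma~\ref{lem:multi} gives the convergence of finite-dimensional marginals in $I$.

The formula also shows three properties of the limit. It is continuous in probability. It is almost surely positive at each $t\in I$ (let $\tau\to\infty$). It tends to $0$ in probability at a finite endpoint of $I$. It remains to prove tightness.

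\emph{Inside $I$.} Let the levels $d_1<d_2$ correspond to two fixed times of $I$. Given $X_{d_2}$, the forest between these levels has density $H_{d_1}(X_{d_1})/H_{d_2}(X_{d_2})$ with respect to the free law. By \eqref{eq:orders} and \eqref{eq:H}, this density is bounded on the event
\begin{equation}\label{eq:good}
\ell^2/M\le X_{d_1},X_{d_2}\le M\ell^2,
\end{equation}
whose probability is close to $1$ when $M$ is large.

Start the free process from $(y+o(1))\ell^2/B_0$ vertices, and rescale mass by $B_0/\ell^2$ and time by $1/\ell$. By \eqref{eq:conj}, its finite-dimensional marginals converge to those of the CSBP with mechanism $\psi$ started from $y$. Grimvall's theorem \cite{Gr} states that, for rescaled Galton--Watson processes and a non-explosive limit, such a convergence holds in the $J_1$ topology. This gives tightness on compact subsets of $I$.

\emph{Near a finite $t_+$.} Let $d_1=k-\lfloor\epsilon\ell\rfloor$. Under the free law, $X_{k-1},X_{k-2},\dots$ is a supermartingale with initial mean at most $1$. By the maximal inequality, \eqref{eq:H} and \eqref{eq:orders},
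\[
P^z_k\Big(\max_{d\ge d_1}X_d>\delta\ell^2,\ X_{d_1}\le\theta\ell^2\Big)\le\frac1{\delta\ell^2}\,\frac{\theta\ell^2\pi_{d_1}}{\pi^*_k}\le\frac{C\theta}\delta,
\]
where $C$ does not depend on small $\epsilon$. Take $\theta$ small, and then $\epsilon$ so small that $X_{d_1}>\theta\ell^2$ is unlikely. Then the maximum is unlikely to exceed $\delta\ell^2$.

\emph{Near a finite $t_-$.} Let $d_2\asymp\ell$ correspond to a time of $I$, and condition on $X_{d_2}=i\le M\ell^2$. Stop the supermartingale at the first level $d\le\epsilon\ell$ where $X_d>\delta\ell^2$. By \eqref{eq:H}, the probability that such a level exists is at most
\[
\frac{i}{H_{d_2}(i)}\max_{d\le\epsilon\ell}\pi_dq_d^{\delta\ell^2-1}\le C_M\max_{d\le\epsilon\ell}\,(\ell/d)^3e^{-\delta\ell^2/(Cd^2)}.
\]
This tends to $0$ with $\epsilon$.
\end{proof}

\section{The limit of large maps}\label{sec:large}

\subsection{Large blocks and jumps}\label{sec:jumps}
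In Sections~\ref{sec:jumps} and~\ref{sec:proof1} we take $z=z_c$, and $P,E$ refer to $P^{z_c}_k$. Let $S_p$ be the size of a random block with $p$ children, either ordinary or (if $p\ge1$) a root block. Put $\theta_p=\kappa B_0^2p^2$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:block}
The coefficients $\mu_p$ and $[s^p]\chi$ are positive for $p\ge1$, and each is equivalent to a positive multiple of $p^{-5/2}$. For all $p$ and all $j\ge1$,
\[
ES_p\le C(p+1)^2,\qquad P(S_p=j)\le C\min\big\{(p+1)^{-2},\,(p+1)^3j^{-5/2}\big\}.
\]
As $p\to\infty$, we have $\theta_pP(S_p=j)-h(j/\theta_p)\to0$ uniformly in $j$. If also $j/\theta_p\to\infty$, then $\theta_pP(S_p=j)\sim h(j/\theta_p)$.
\end{lem}

Let $\cT$ be the tree without its blocks. Put $p_*=\max_vp_v$ and $Q=\sum_v(p_v+1)^2$.

\begin{lem}\label{lem:moments}
The variables $X_d/d^2$, $Q/k^4$ and $k^2/p_*$ are bounded in every $L^\nu$, uniformly in $d$ and $k$. Moreover, for $k^{-2}\le\epsilon\le1$,
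\begin{equation}\label{eq:small}
E\sum_v(p_v+1)^2\,\mathbf 1_{p_v\le\epsilon k^2}\le C\sqrt\epsilon\,k^4.
\end{equation}
\end{lem}

\begin{proof}
Take $s=q_{2d}/q_d\ge1+1/(Cd^2)$ and $j=k-d$. By convexity and \eqref{eq:orders},
\[
Es^{X_d}=\frac{\chi_j(sq_d)-\chi_j(sq_{d-1})}{\pi_k^*}\le\frac{s\pi_d\,\chi_j'(q_{2d})}{\pi_k^*}\le\frac{s\pi_d\,\pi^*_{k+d+1}}{\pi_k^*\,\pi_{2d+1}}\le C.
\]
This proves the claim on $X_d$. It also shows that $|\cT|/k^3$ is bounded in every $L^\nu$.

Reveal the vertices one at a time, level by level, together with the spine. By Section~\ref{sec:spine} and Lemma~\ref{lem:block}, the conditional probability that the next vertex has $p$ children is at most
\[
C(p+1)^{-3/2}e^{-p/(Ck^2)}\ \text{ on the spine},\qquad C(p+1)^{-5/2}e^{-p/(Ck^2)}\ \text{ elsewhere}.
\]
Summing over the vertices gives \eqref{eq:small}. For $\nu\ge1$, the conditional $\nu$-th moment of $(p_v+1)^2$ is at most $Ck^{4\nu-1}$ on the spine and $Ck^{4\nu-3}$ elsewhere. For non-negative adapted variables $\zeta_i$, the Burkholder--Rosenthal inequality \cite{Bu} reads
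\[
E\Big(\sum_i\zeta_i\Big)^\nu\le C_\nu\,E\Big(\sum_iE[\zeta_i\mid\mathcal F_{i-1}]\Big)^\nu+C_\nu\sum_iE\zeta_i^\nu .
\]
It gives $EQ^\nu\le CE(k^4+k|\cT|)^\nu+Ck^{4\nu}\le Ck^{4\nu}$.

Finally, the spine vertices at levels $k/2\le d<k$ are independent. Each has $p$ children with probability at least $p^{-3/2}/C$, for $1\le p\le2k^2$. Hence $P(p_*\le\epsilon k^2)\le e^{-1/(C\sqrt\epsilon)}$ for $k^{-2}\le\epsilon\le1$ and large $k$. Since $p_*\ge1$, the claim on $p_*$ follows.
\end{proof}

Write $Y_k(u)=\cL(uk)/(ck^2)$. Let $\Delta_1^k\ge\Delta_2^k\ge\cdots$ be the ranked values of $B_0p_v/k^2$.

\begin{lem}\label{lem:jumps}
Jointly, $Y_k\Rightarrow Y$, $\Delta_i^k\Rightarrow\Delta_i$ for all $i$, and $B_0^2Q/k^4\Rightarrow\sum_i\Delta_i^2$. The variables $1/\Delta_1$ and $\sum_i\Delta_i^2$ have finite moments of all orders.
\end{lem}

\begin{proof}
Let $p_d'\ge p_d''$ be the two largest offspring numbers at level $d$, completed by zeros. We claim that, in probability,
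\begin{equation}\label{eq:onejump}
k^{-2}\max_d\big(|X_{d-1}-X_d-p_d'|+p_d''\big)\to0 .
\end{equation}
Near the two ends, this follows from the bounds on $\max X_d$ in the proof of Proposition~\ref{prop:boltz}. In between, by \eqref{eq:good}, it suffices to work under the free law and on the event $\max X_d\le Mk^2$.

There the numbers $p_v-1$, listed level by level, are the first steps of a centred random walk. We use at most $Mk^3$ steps. With time rescaled by $k^3$ and space by $k^2$, this walk converges in $J_1$ to a stable process. So for each $\epsilon>0$ there is $\delta>0$ such that the following holds with probability close to $1$: time splits into intervals of length at least $\delta k^3$, on each of which the walk oscillates by at most $\epsilon k^2$.

One level uses at most $Mk^2$ consecutive steps, so it meets at most two of these intervals. Apart from at most one step, all its steps are then at most $\epsilon k^2$, and their sum is at most $2\epsilon k^2$ in absolute value. This proves \eqref{eq:onejump}.

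Ranked jumps are continuous for $J_1$, so Proposition~\ref{prop:boltz} and \eqref{eq:onejump} give the convergence of the $\Delta_i^k$. That of $Q$ follows from \eqref{eq:small}. The moment bounds follow from Lemma~\ref{lem:moments} and Fatou's lemma.
\end{proof}

\subsection{Fixing the size when $k=O(n^{1/4})$: proof of Theorem~\ref{thm:1}}\label{sec:proof1}
Put $A_k=n/(\kappa k^4)$ and
\[
W_k=\kappa k^4A_k^{5/2}\,P(V=n\mid\cT).
\]
The law of $\cT$ under $P_{n,k}$ has density $W_k/EW_k$ with respect to $P$. By Skorokhod's representation, we may couple the trees so that the convergences in Lemma~\ref{lem:jumps} hold almost surely. We show that $W_k$ is bounded in $L^2$ and that, almost surely,
\begin{equation}\label{eq:W}
W_k\to W=\begin{cases}A^{5/2}f_Y(A)&\text{if }A<\infty,\\ \frac2{27\sqrt\pi}\sum_i\Delta_i^3&\text{if }A=\infty.\end{cases}
\end{equation}

\subsubsection{A uniform bound}
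Condition on $\cT$, so that the block sizes are independent. Call a block \emph{big} if its size exceeds $n/10$. By Lemma~\ref{lem:block},
\begin{equation}\label{eq:big}
P(V=n,\text{ the block of $v$ is big}\mid\cT)\le C(p_v+1)^3n^{-5/2}.
\end{equation}

Suppose instead that $V=n$ and no block is big. Set aside a vertex with $p_*$ children. The other blocks then have total size at least $9n/10$. By Chernoff's bound, a sum of independent $[0,y]$-valued variables with total mean at most $\bar m$ is at least $9y$ with probability at most $(e\bar m/9y)^9$. The block set aside must have one prescribed size. Hence
\begin{equation}\label{eq:nobig}
P(V=n,\text{ no big block}\mid\cT)\le Cp_*^{-2}(Q/n)^9 .
\end{equation}
Altogether,
\[
W_k\le C(Q/k^4)^{3/2}+CA_k^{-13/2}(k^2/p_*)^2(Q/k^4)^9,
\]
which is bounded in $L^2$ by Lemma~\ref{lem:moments}.

\subsubsection{The limit of $W_k$}
Rank the vertices by decreasing $p_v$. Along our coupling, the sum of $(p_v+1)^2/k^4$ over the ranks larger than $j$ tends to $B_0^{-2}\sum_{i>j}\Delta_i^2$. This is small for large $j$.

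Suppose that $A<\infty$. By Lemma~\ref{lem:block}, given $\cT$, the total size of all blocks but the first, divided by $\kappa k^4$, converges in law to $\cV'=\sum_{i\ge2}\Delta_i^2\eta_i$. The first block obeys the uniform local limit of that lemma. Therefore
\[
\kappa k^4P(V=n\mid\cT)\to E\big[\Delta_1^{-2}h\big((A-\cV')/\Delta_1^2\big)\mid Y\big]=f_Y(A),
\]
where $h=0$ on $(-\infty,0]$. This limit is positive, because $0$ is in the support of $\cV'$.

Suppose that $A=\infty$. The contribution of \eqref{eq:nobig} to $W_k$ tends to $0$. By \eqref{eq:big}, the vertices of rank larger than $j$ contribute at most $C(\sum_{i>j}\Delta_i^2)^{3/2}+o(1)$.

Now let $v$ have a fixed rank $i$. If $\Delta_i=0$, it contributes $o(1)$ by \eqref{eq:big}. Otherwise, note that the other blocks have total mean size $O(k^4)=o(n)$. The last assertion of Lemma~\ref{lem:block} and bounded convergence show that the left side of \eqref{eq:big} is equivalent to $\frac2{27\sqrt\pi}\theta_{p_v}^{3/2}n^{-5/2}$. So $v$ contributes $\frac2{27\sqrt\pi}\Delta_i^3+o(1)$ to $W_k$. The same estimate holds with $n/2$ in place of $n/10$, and for that threshold the events are disjoint. These upper and lower bounds prove \eqref{eq:W}.

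Thus $W_k\to W$ in $L^1$, with $EW>0$. So under $P_{n,k}$, the process $Y_k$ converges to $Y$ biased by $W/EW$. The convergence of moments follows from Lemma~\ref{lem:moments} and the Cauchy--Schwarz inequality.

\subsubsection{The explicit laws}
The argument above also gives $(Y_k,V/(\kappa k^4))\Rightarrow(Y,\cV)$ under $P$. Let $\Phi(Y)=e^{-\sum_i\tau_iY(u_i)}$ and $z=z_ce^{-\alpha^4/(\kappa k^4)}$. Then $ak\to\alpha$ by \eqref{eq:crit}, and Proposition~\ref{prop:boltz} gives
\begin{equation}\label{eq:tilt}
E\big[\Phi(Y)e^{-\alpha^4\cV}\big]=\lim_{k\to\infty}\frac{G_k(z)}{G_k(z_c)}\,E^z_k\Phi(Y_k)=\Xi_\tau(\alpha).
\end{equation}
Since $f_Y\le C\Delta_1^{-2}$, the function $A\mapsto E[\Phi(Y)f_Y(A)]$ is continuous. By \eqref{eq:tilt}, it equals $\rho_\tau$. This proves \eqref{eq:explicit} for $A<\infty$.

Next,
\[
E[e^{-\alpha^4\cV}\mid Y]=\prod_i\big(1+\tfrac23\alpha^2\Delta_i\big)e^{-\frac23\alpha^2\Delta_i}
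=1-\tfrac29\alpha^4\sum_i\Delta_i^2+\tfrac8{81}\alpha^6\sum_i\Delta_i^3+O\Big(\alpha^8\big(\textstyle\sum_i\Delta_i^2\big)^2\Big),
\]
with a deterministic constant in the error. Hence $[\alpha^6]\Xi_\tau=\frac8{81}E[\Phi(Y)\sum_i\Delta_i^3]$. Since $[\alpha^6]\Xi_0=\frac4{189}$, we get $E\sum_i\Delta_i^3=\frac3{14}$, and \eqref{eq:explicit} follows for $A=\infty$.\qed

\subsection{Fixing the size when $k\gg n^{1/4}$: proof of Theorem~\ref{thm:2}}\label{sec:proof2}
Now $z$ is as in Theorem~\ref{thm:2}, and $P$ stands for $P^z_k$. If $n/k\to\infty$, then $a\sim1/\xi$ by \eqref{eq:crit}. Otherwise we may assume that $a$ is bounded away from $0$. In both cases $ak\to\infty$, that is, $x^k\to0$. We pass to subsequences freely.

\subsubsection{The Boltzmann law for $z$ bounded away from $z_c$}\label{sec:discrete}
With $y=x^{t+1-b}$, the function $\Omega$ of Theorem~\ref{thm:2} satisfies $q'(t)={\rm const}\cdot x^t/\Omega(q(t))$. Differentiating $\chi_j(q(t))=\chi(q(t+j-1))$ gives
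\[
\chi_j'(q(t))=C_j(z)\,\Omega(q(t))\,\big(1+O(x^{t+j})\big),
\]
with $C_j(z)$ independent of $t$. By Cauchy's mean value theorem,
\[
Es^{X_d}=s\,\chi'_{k-d}(s\hat q)/\chi'_{k-d}(\hat q)\qquad\text{for some }\hat q\in[q_{d-1},q_d].
\]
We draw three conclusions.
\begin{itemize}
\item If $d\to\infty$, then $X_d$ is tight.
\item If $z\to z_0>0$ and $d,k-d\to\infty$, then $Es^{X_d}\to s\,\Omega(s)$.
\item If $z\to0$, then $P(X_d=1)=1-O(z)$, uniformly in $d$.
\end{itemize}
Moreover, the chain $X$ moves from $i$ at level $d$ to $i'$ at level $d-1$ with probability $[s^{i'}]\phi^i\cdot H_{d-1}(i')/H_d(i)$. As $d\to\infty$, this tends to $\frac{i'}{ix}[s^{i'}]\phi^i$. So (c) follows from (a). By Proposition~\ref{prop:boltz}, (b) also follows from (a).

Suppose that $n-k$ is constant. Then $kz$ has a positive limit, and by \eqref{eq:geom}, $V-k+1$ converges to a Poisson variable with positive mean. So $P(V=n)$ is bounded below. Also, $P(X_d=1\text{ for all }d\in J)=1-O(|J|/k)\to1$. This proves (a) in that case. From now on we assume that $n-k\to\infty$.

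\subsubsection{A local limit theorem}
The function $y\mapsto x(zy)/x(z)$ is the generating function of a variable $\zeta\ge1$ with mean $\sm$. Put $\Sigma^2=k\operatorname{Var}\zeta$ and $\tilde x=x(ze^{it/\Sigma})$.

\begin{lem}\label{lem:fourier}
We have $\Sigma\to\infty$. For fixed $t$,
\[
k\Big(\log\frac{\tilde x}x-\frac{it\sm}\Sigma\Big)\to-\frac{t^2}2,\qquad\frac{1-\tilde x}{1-x}\to1 .
\]
For $|t|\le\pi\Sigma$, we have $|\tilde x/x|^k\le\exp\big(-\min(t^2,|t|^{1/4})/C\big)$.
\end{lem}

\begin{proof}
Suppose first that $z$ stays away from $z_c$. Then $\operatorname{Var}\zeta\asymp\sm-1\asymp z$, so $\Sigma^2\asymp n-k$. Also $E(\zeta-1)^3=O(z)$, and the two limits follow by Taylor expansion. Since $P(\zeta=1)\ge1/C$ and $P(\zeta=2)\ge z/C$, we have $|Ee^{i\vartheta\zeta}|\le e^{-z\vartheta^2/C}$ for $|\vartheta|\le\pi$. This gives the bound.

Suppose now that $z=z_ce^{-\lambda}$ with $\lambda\to0$, so that $\lambda\asymp a^4$. Put $\Psi(\vartheta)=a(ze^{i\lambda\vartheta})/a(z)$. Then
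\[
\log(\tilde x/x)=-2a\,(\Psi(\vartheta)-1),\qquad\vartheta=t/(\lambda\Sigma).
\]
By \eqref{eq:crit},
\begin{equation}\label{eq:Psi}
\Psi(\vartheta)=(1-i\vartheta)^{1/4}\big(1+O(\sqrt{\lambda+\lambda|\vartheta|})\big).
\end{equation}
This holds for complex $|\vartheta|\le\frac12$, and for real $\vartheta$ with $\lambda|\vartheta|\le\vartheta_0$, where $\vartheta_0$ is a small constant. Hence $\Psi''(0)\to\frac3{16}$, and $\Psi'''$ is bounded near $0$. It follows that $\lambda\Sigma\asymp\sqrt{ak}\to\infty$. The two limits follow, the cubic error in the first being $O((ak)^{-1/2})$.

For the bound, it is enough to show that, for real $\vartheta$,
\[
\operatorname{Re}\Psi(\vartheta)-1\ge\min(\vartheta^2,|\vartheta|^{1/4})/C .
\]
For small $\vartheta$ this follows by Taylor expansion, since $\Psi'(0)$ is imaginary. For the other $\vartheta$ with $\lambda|\vartheta|\le\vartheta_0$, it follows from \eqref{eq:Psi}. Indeed $\operatorname{Re}(1-i\vartheta)^{1/4}$ is larger than $1$ for $\vartheta\neq0$, and at least $|\vartheta|^{1/4}\cos(\pi/8)$. For $\vartheta_0\le\lambda|\vartheta|\le\pi$, the first two coefficients of the series $x$ give $|\tilde x/x|\le1-1/C$. This is enough, because $a|\vartheta|^{1/4}\le C$.
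\end{proof}

For a set $K$ of levels, let $V_K$ be the total size of the bushes $\cB_d$ with $d\in K$. If $e\le k$ and $x^e\to0$, then \eqref{eq:geom} and Lemma~\ref{lem:fourier} give
\begin{equation}\label{eq:char}
E\exp\Big(it\,\frac{V_{[b,e]}-(e-1)\sm}\Sigma\Big)=e^{-t^2e/(2k)}+o(1).
\end{equation}

Suppose next that $K$ contains one of the intervals $(\frac k{10},\frac{2k}{10}]$ and $(\frac{8k}{10},\frac{9k}{10}]$. Bushes are independent, and $U$ cancels in the ratio of two expressions \eqref{eq:geom}. Therefore
\begin{equation}\label{eq:dom}
\big|Ee^{itV_K/\Sigma}\big|\le C\exp\big(-\min(t^2,|t|^{1/4})/C\big)\qquad(|t|\le\pi\Sigma).
\end{equation}
Recall that $(k-1)\sm=n$. Fourier inversion gives $P(V=n)\sim1/(\sqrt{2\pi}\,\Sigma)$ and $\max_jP(V_K=j)\le C/\Sigma$. In particular, \emph{the law of any single bush under $P_{n,k}$ is at most $C$ times its law under $P$.}

\subsubsection{Comparison of the two ensembles}
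Let $J=[d_1,d_2]\subset[b,k-1]$. Choose integers $j\to\infty$ with $j=o(k)$ and $x^j\to0$. Put $e=\min(k,d_2+j)$. Let $K=[d_1,e]$ if $d_1>j$, and $K=[b,e]$ otherwise. Then $|K|=o(k)$.

By \eqref{eq:char} and independence, there are constants $n_K$ such that $(V_K-n_K)/\Sigma\to0$ in probability. Likewise, the characteristic function of $(V_{K^c}-n+n_K)/\Sigma$ tends to $e^{-t^2/2}$. Since \eqref{eq:dom} applies to $K^c$, the variable $V_{K^c}$ satisfies a uniform local central limit theorem.

The density of $(\cB_d)_{d\in K}$ under $P_{n,k}$ with respect to $P$ is
\[
\frac{P(V_{K^c}=n-i)}{P(V=n)}\bigg|_{i=V_K},
\]
and it tends to $1$ in probability. By Scheff\'e's lemma, the two laws of these bushes are at total variation distance $o(1)$.

These bushes determine $(X_d)_{d\in J}$, unless some bush $\cB_d$ with $d>e$ reaches level $d_2$. We must rule this out when $e<k$. No such bush exists precisely when exactly one vertex at level $e$ has descendants at level $d_2$. With $i=j+b-1$, this event has $P$-probability
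\[
\frac{\chi'_{k-e}(q_i)\,\pi_e}{\pi_k^*}\ge\frac{\pi^*_{i+k-e}\,\pi_e}{\pi_i\,\pi_k^*}=1+O(x^j),
\]
by convexity and \eqref{eq:geom}. The bushes are independent under $P$, so
\[
\sum_{d>e}P(\cB_d\text{ reaches level }d_2)\to0 .
\]
By the bound on single bushes, this sum also tends to $0$ under $P_{n,k}$. This proves (a).\qed

\subsection{Short distances: proofs of Theorem~\ref{thm:3} and Corollary~\ref{cor}}
By passing to subsequences, we may assume the hypotheses of Theorem~\ref{thm:1} or of Theorem~\ref{thm:2}.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
In the setting of Theorem~\ref{thm:2}, we have $a\ell\sim\ell/\xi\to0$. We apply part (a) of that theorem and Proposition~\ref{prop:boltz} with $\alpha=0$.

In the setting of Theorem~\ref{thm:1}, the stated convergences hold under $P^{z_c}_k$, by Proposition~\ref{prop:boltz}. They also hold jointly with $Y_k\Rightarrow Y$, with independent limits. To see this, apply Lemma~\ref{lem:multi} to a mixture of points at scale $k$ and points at distance of order $\ell$ from one end. Take the corresponding $\tau_i$ of order $k^{-2}$ and $\ell^{-2}$. For $a=0$,
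\[
\Lambda=\prod_i\Big(\frac{\bar r_i+\gamma_i}{r_i^++\gamma_i}\Big)^3,\qquad\frac1{r_{i+1}}=\frac1{r_i^+}+d_{i+1}-d_i .
\]
Let $d_i$ and $d_{i+1}$ be the two points between which the scale changes. If the small scale is near $0$, then $\gamma_i=o(1/\ell)$ and $r_{i+1}\sim\bar r_{i+1}$. If it is near $k$, then $\gamma_i\sim1/(k-d_i)$, and both $r_{i+1}$ and $\bar r_{i+1}$ are $o(1/\ell)$. In both cases $\Lambda$ factorizes in the limit.

By \eqref{eq:W}, for each $\epsilon>0$ there is a bounded continuous function $\Phi$ such that $\limsup_kE|W_k-\Phi(Y_k)|\le\epsilon$. By the asymptotic independence, the bias by $W_k$ does not change the limits at scale $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The conditions are sufficient by Theorems~\ref{thm:1} and~\ref{thm:3}. For necessity, we go through the remaining regimes.

Suppose that $d/\xi\to\infty$ in the setting of Theorem~\ref{thm:2}, or that $d/k\to1$ in that of Theorem~\ref{thm:1}. Then $L(d)\to0$ in probability, by these theorems and Section~\ref{sec:discrete}.

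Suppose that $d/\xi\to t\in(0,\infty)$ in the setting of Theorem~\ref{thm:2}. The limit of $L(d)/c$ is then $Y_{1,(0,\infty)}(t)/t^2$. By \eqref{eq:Lambda}, its Laplace transform is analytic for $\tau>-t^2\coth^2t$, and in particular at $\tau=-1$. This excludes (I).

Suppose that $d/k\to u\in(0,1)$ and $A=\infty$. The formula of \cite{G16} shows that $\mathcal P(L;u)$ is equivalent to a positive multiple of $L^{3/2}e^{-L/c}$ as $L\to\infty$. So it differs from (I).

Finally, suppose that $d/k\to u\in(0,1)$ and $A<\infty$. Since $h'/h$ is bounded below,
\[
f_Y(A)\le C(1+\Delta_1^{-2})\,P(\cV\le A+1\mid Y).
\]
By the Cauchy--Schwarz inequality, for all $\alpha,\tau>0$,
\[
E\big[e^{\tau Y(u)}f_Y(A)\big]\le C_\alpha\,E\big[e^{2\tau Y(u)-\alpha^4\cV}\big]^{1/2}.
\]
For $m=1$, the transform \eqref{eq:tilt} is analytic in $\tau$ on $(-\alpha^2,\infty)$. So the right side is finite when $\alpha^2>2\tau$. Hence $Y^{(A)}(u)$ has all exponential moments, which excludes both (I) and (II).
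\end{proof}

\section{Conclusion}\label{sec:conclusion}
The statistics of hull perimeters is governed by two lengths, $k$ and $\xi\asymp(n/k)^{1/3}$. When $k\ll\xi$, a single block carries almost all the volume. It is chosen with weight equal to the cube of its perimeter, and this accounts for the laws of \cite{G16}. When $k\gg\xi$, the volume is spread evenly along the spine, and the perimeter forgets the marked vertices after a distance of order $\xi$. The processes $Y^{(A)}$ describe the crossover.

Our proofs use the exact solution \eqref{eq:flow}. They are therefore limited to the two families of maps and to the hull boundary of \cite{G16}. We expect the same continuous limits for other families, but we do not prove this.

\appendix
\section{The size of a block: proof of Lemma~\ref{lem:block}}\label{app}

\subsection*{An integral representation}
By \eqref{eq:w}, the map $w\mapsto s$ sends the unit disc conformally onto the complement of a segment of $[1,\infty)$ in the Riemann sphere. This segment is described by
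\[
s(\theta)=1+B(\beta-2\cos\theta),\qquad0\le\theta\le\pi .
\]
The functions $\phi$ and $\chi$ are analytic in $w$ on the closed disc. Deforming Cauchy's contour onto the segment gives, for $p\ge1$,
\begin{equation}\label{eq:int}
\mu_p=\frac{2B}\pi\int_0^\pi\mathsf H(\theta)\,(\beta-2\cos\theta)\sin^2\theta\;s(\theta)^{-p-1}\,d\theta,\qquad
\mathsf H(\theta)=\frac{B\beta}{\beta^2-2\beta\cos\theta+1}.
\end{equation}
For triangulations, $[s^p]\chi$ is given by the same formula with $\mathsf H=1$. At $\beta=2$, Laplace's method gives the first assertion of the lemma.

We have $\cK_p=T^{1-p}\mu_p$, and $\cN_p=RT^{-p}[s^p]\chi$ for triangulations. So, up to a factor $T^2$ or $RT$, these series are given by \eqref{eq:int} with $s(\theta)^{-1}$ replaced by
\[
\varrho(z,\theta)=\frac1{T\,s(\theta)}=\frac{zR}{(1-\omega e^{i\theta})(1-\omega e^{-i\theta})},\qquad\omega=\frac{[b]}{[b+1]}.
\]
Put $\varrho_c=\varrho(z_c,0)$. Let $f_p(y)=Ey^{S_p}$, which is $\cK_p(yz_c)/\cK_p(z_c)$ or its analogue with $\cN_p$. Write $\sigma=\sqrt{1-y}$.

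\subsection*{Away from the singularity}
For quadrangulations, $\mathsf u=1/(\beta^2-1)$ satisfies
\[
\mathsf u=z(1+3\mathsf u)^2,\qquad R=1+3\mathsf u,\qquad\omega^2=\mathsf u(1+\mathsf u).
\]
For triangulations, $\mathsf u=1/\beta^2$ satisfies
\[
\mathsf u=z(1+8\mathsf u)^{3/2},\qquad R^2=1+8\mathsf u,\qquad\omega^2=\mathsf u.
\]
In both cases $\mathsf u(z)$ has positive coefficients, by Lagrange inversion. So $|\mathsf u(z)|<\mathsf u(z_c)$ for $|z|\le z_c$ and $z\ne z_c$. The implicit function theorem continues $\mathsf u$ across the circle $|z|=z_c$ at every point but $z_c$. At such points $|\beta|>1$, $|R|<R(z_c)$ and $|\omega|<\omega(z_c)<1$. Hence $\max_\theta|\varrho|<\varrho_c$.

It follows that every closed arc of the circle $|y|=1$ avoiding $1$ has a neighbourhood, independent of $p$, on which $f_p$ is analytic and $|f_p|\le Ce^{-p/C}$. The case $p=0$ is included, because $\cK_0=Tq_b=T(1-2\mathsf u)/(1-\mathsf u)$ and $T$ is a polynomial in $\mathsf u$.

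\subsection*{Near the singularity}
By \eqref{eq:crit}, $\delta=\beta-2=\sqrt\kappa\,\sigma+O(\sigma^2)$ is an analytic function of $\sigma$ near $0$. Hence so is $f_p$. From \eqref{eq:table}, $\partial_\beta\log T=-B_0/3$ at $\beta=2$, which gives
\[
\log(\varrho/\varrho_c)=-B_0\big(\tfrac23\delta+\theta^2\big)+O(|\delta|^2+\theta^4).
\]
Also, $\varrho(z_c,\theta)$ is strictly decreasing in $\theta$. We insert this in the integral and set $\theta=\vartheta/\sqrt{B_0p}$. For a small fixed $\sigma_0$, we obtain:
\begin{itemize}
\item[(i)] $|f_p|\le C$ for $|\sigma|\le\sigma_0/(p+1)$;
\item[(ii)] $|f_p|\le C(1+p|\sigma|)e^{-p|\sigma|/C}$ for $|\sigma|\le\sigma_0$ and $|\arg\sigma|\le\pi/3$;
\item[(iii)] for $\sigma=\varsigma/\sqrt{\theta_p}$ and $p\to\infty$, locally uniformly in $\varsigma\in\mathbb C$,
\[
f_p\to e^{-\frac23\varsigma}\,\frac{\int_0^\infty(\varsigma+\vartheta^2)\vartheta^2e^{-\vartheta^2}d\vartheta}{\int_0^\infty\vartheta^4e^{-\vartheta^2}d\vartheta}=\big(1+\tfrac23\varsigma\big)e^{-\frac23\varsigma}.
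\]
\end{itemize}
On the unit circle we therefore have $|f_p(e^{it})|\le Ce^{-p\sqrt{|t|}/C}$ for $|t|\le\pi$. Fourier inversion gives $P(S_p=j)\le C(p+1)^{-2}$. Together with (iii), it also gives the uniform local limit.

\subsection*{The tail}
Write $f_p=\sum_if_{p,i}\,\sigma^i$. By (i), $|f_{p,i}|\le C(p+1)^i$ for $i\le4$. By (iii), $f_{p,3}\sim\frac8{81}\theta_p^{3/2}$.

We claim that $f_{p,1}=0$. The series $Tq_d$ has zero derivative in $\beta$ at $\beta=2$, and so does $R(1-[d+1]^{-2})$ for triangulations. This follows from \eqref{eq:table} and $[j]=j(1+(j^2-1)\delta/6+O(\delta^2))$. These series therefore have a finite derivative in $z$ at $z_c$. For $d=b+1$, they dominate $\cK_p(Tq_b)^p$ and $\cN_p(Tq_b)^p$, respectively, coefficient by coefficient. So $ES_p<\infty$, which forces $f_{p,1}=0$. Then $ES_p=-f_{p,2}\le C(p+1)^2$.

All the $f_p$ are analytic and uniformly bounded on one domain
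\[
\mathcal D=\{|y|<1+\epsilon,\ y\neq1,\ |\arg(1-y)|<2\pi/3\}.
\]
On $\mathcal D$ we have
\[
|f_p-1-f_{p,2}\sigma^2|\le C(p+1)^3|\sigma|^3,\qquad
|f_p-1-f_{p,2}\sigma^2-f_{p,3}\sigma^3|\le C(p+1)^4|\sigma|^4 .
\]
For $|\sigma|\le\sigma_0/(2p+2)$ these follow from (i), and elsewhere from the uniform bound.

The transfer theorem of Flajolet and Odlyzko \cite{FO} states that, if $f$ is analytic on $\mathcal D$ and $|f|\le M|1-y|^\nu$ there, then $|[y^j]f|\le C_{\mathcal D,\nu}Mj^{-\nu-1}$. The first bound gives $P(S_p=j)\le C(p+1)^3j^{-5/2}$. The second gives
\[
P(S_p=j)=\frac{3f_{p,3}}{4\sqrt\pi}\,j^{-5/2}\big(1+O(1/j)\big)+O\big((p+1)^4j^{-3}\big).
\]
When $p\to\infty$ and $j/\theta_p\to\infty$, this is equivalent to $\frac2{27\sqrt\pi}\theta_p^{3/2}j^{-5/2}$, that is, to $h(j/\theta_p)/\theta_p$.\qed

\end{document}
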